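# A short proof of quantitative homogenization under a critical ellipticity moment, with sharp cell exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Ma proved algebraic homogenization rates for $-A:D^2u=f$ when $A$ has finite range of dependence and its inverse ellipticity has only a $d$-th moment. We give a short proof of their theorem. Starting from the qualitative theorem that defines the effective matrix, we use the maximum principle to show that the cell error contracts from one scale to the next. The proof also gives explicit exponents: the cell error exceeds $R^{-\delta}$ with probability $O(R^{-\gamma})$ whenever $0<\delta<1$ and $\gamma<d(1-\delta)$. This range is optimal up to the endpoint.

## 1. Introduction

### Setting

Let $d\ge2$. For symmetric matrices, $M:M'$ and $|M|$ denote the Frobenius product and norm. Let $A$ be a random continuous field of symmetric $d\times d$ matrices on $\mathbb R^d$, with smallest eigenvalue $\lambda(x)$. We make the assumptions of Huang and Ma [HM].

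- **(H1)** $0<A(x)\le I$ for all $x$.
- **(H2)** The law of $A$ is invariant under translations.
- **(H3)** For some $\ell\ge1$, the restrictions $A|_V$ and $A|_{V'}$ are independent whenever $\operatorname{dist}(V,V')>\ell$.
- **(H4)** $|(A(x)-A(y)):M|\le\rho\big((1+|M|)|x-y|^\sigma\big)$ for a deterministic continuous modulus $\rho$ and some $\sigma>1/2$.
- **(H5)** $\mathbb E\big[(\inf_{B_1}\lambda)^{-d}\big]<\infty$.

As in [HM], the effective matrix is defined by the linear case of the qualitative theorem of Armstrong and Smart.

**Theorem A** ([AS1, Theorem 1 and Lemma 4.2]). *There is a deterministic matrix $0<\bar A\le I$ with the following property. Fix $c\in\mathbb R$ and continuous data on $\partial B_1$. Almost surely, as $\varepsilon\to0$, the solution of $-A(x/\varepsilon):D^2u=c$ in $B_1$ with these boundary data converges uniformly to the solution of $-\bar A:D^2u=c$ with the same data.*

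This theorem holds for all ergodic laws satisfying (H1), (H2), (H4) and (H5), and it gives no rate.

Let $w_{M,R}$ solve the cell problem
$$-A:D^2w_{M,R}=(A-\bar A):M\ \text{ in }B_R,\qquad w_{M,R}=0\ \text{ on }\partial B_R,$$
and put
$$X_R=R^{-2}\sup_{|M|\le1}\|w_{M,R}\|_{L^\infty(B_R)}.$$
Apply Theorem A with $\varepsilon=1/R$, $c=-\bar A:M$ and boundary data $\frac12x\cdot Mx$, for $M$ in a basis. This gives
$$X_R\to0\quad\text{almost surely}.\tag{1}$$
This is the only fact from homogenization theory that we use.

### Previous results

For uniformly elliptic equations, Caffarelli and Souganidis [CS] obtained a subalgebraic rate, and Armstrong and Smart [AS2] obtained an algebraic rate under finite range of dependence. Armstrong and Lin [AL] found the optimal rates for linear uniformly elliptic equations when the law also has a product structure.

Under (H1)–(H5), the best known result is the main theorem of Huang and Ma [HM, Theorem 1.2]. It states that
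$$\mathbb P(X_R>CR^{-\delta})\le CR^{-\gamma}$$
for some $\delta,\gamma>0$ depending on the law, together with a similar bound for the Dirichlet problem with fixed data.

To our knowledge theirs is the only proof. It constructs the invariant measure, a diffusion stopped outside percolation clusters, and a large-scale Harnack inequality. It then adapts the convex-envelope method of [AS2]. Finally it treats the critical moment through a reverse Hölder inequality for a coarse Green function, Gehring's lemma and a truncation of the clock.

### The result

We prove both parts of that theorem without these tools, and in a stronger form.

**Theorem 1.** *Assume (H1)–(H5).*

**(a)** *For all $1\le p<d$ and $0<\delta<1$ there is $C$ such that*
$$(\mathbb E X_R^p)^{1/p}\le CR^{-\delta}\qquad(R\ge1).\tag{2}$$
*Consequently, for all $0<\delta<1$ and $0<\gamma<d(1-\delta)$ there is $C$ such that*
$$\mathbb P(X_R>R^{-\delta})\le CR^{-\gamma}\qquad(R\ge1).\tag{3}$$

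**(b)** *Let $0<\eta<1$ and let $U$ be a bounded $C^{2,\eta}$ domain. For $f\in C^\eta(\overline U)$ and $g\in C^{2,\eta}(\overline U)$, let $u_\varepsilon$ and $u_0$ solve*
$$-A(x/\varepsilon):D^2u_\varepsilon=f=-\bar A:D^2u_0\ \text{ in }U,\qquad u_\varepsilon=u_0=g\ \text{ on }\partial U.$$
*Put $\beta_*=\eta/(2+\eta)$, and let $0<\beta<\beta_*$ and $0<\gamma<d(\beta_*-\beta)$. There is $C$ such that, for $0<\varepsilon\le1$, with probability at least $1-C\varepsilon^\gamma$,*
$$\|u_\varepsilon-u_0\|_{L^\infty(U)}\le C\varepsilon^\beta\big(\|f\|_{C^\eta}+\|g\|_{C^{2,\eta}}\big)\quad\text{for all }f,g.$$

The proof is new, and so are the explicit exponents, which do not depend on the law. Section 8 shows that (3) can fail for every $\gamma>d(1-\delta)$. The paper [HM] also has results on correctors, large-scale regularity and the invariant density, which we do not revisit.

### The idea

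In each ball $B_R(z)$, a solution $u$ of $-A:D^2u=f$ is the sum of a local zero-boundary solution and an $A$-harmonic function. Suppose that $A$-harmonic functions nearly have the mean value property of $\bar A:D^2$. Then a mollification of $u$ nearly solves a *constant-coefficient* Poisson equation. Its right side is stationary, has range of dependence $O(R)$, and is bounded by the cell error at scale $R$. In a ball of radius $NR$ this right side averages out, so the cell error contracts.

The defect in the mean value property is proportional to $\sup|u|$. It can therefore be absorbed once it is below a fixed tolerance, and no rate is needed for it. The critical moment causes no difficulty, because the constant-coefficient Poisson equation only requires a moment $p>d/2$.

Sections 3–5 derive the mean value property from (1). Sections 6–7 prove the contraction.

### Borrowed ideas

The use of $\operatorname{tr}A$ as a reference source, and of the torsion function as a barrier, comes from [HM]. Lemma 2 is a perturbed test function argument [E], close to those of [AS2, Section 6] and [HM, Section 8], with an added convex barrier. The "two distant bad balls" recursion is standard in multiscale analysis; see [DK]. Fixed-tolerance estimates, and oscillation decay through the coupling of exit laws on a finite partition, appear in [BCDG] and [HM]. Lemma 4 replaces their multiscale coupling by one recursion. The overall scheme is in the spirit of the renormalization arguments of [BK] and [AKM]. No result from these papers is used.

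## 2. Preliminaries

Write
$$\mathcal L=A:D^2,\qquad\bar{\mathcal L}=\bar A:D^2,\qquad f_M=(A-\bar A):M.$$
We write $\|u\|$ for the supremum of $|u|$ over its domain, and $[Z]_p=(\mathbb E|Z|^p)^{1/p}$. Constants are deterministic and may depend on the law and on the exponents.

Events indexed by a scale $R$ hold *with overwhelming probability* (w.o.p.) if they fail with probability $O(R^{-m})$ for every $m$. This property is preserved by translations and by intersections of a bounded number of events.

Taking $|M|=|x-y|^{-\sigma}$ in (H4) gives $|A(x)-A(y)|\le C|x-y|^\sigma$ for $|x-y|\le1$. So in each realization, on each bounded set, $\mathcal L$ is uniformly elliptic with Hölder coefficients. The maximum principle holds, and our Dirichlet problems have unique classical solutions [GT, Chapters 3 and 6]. These depend continuously on the coefficients in the domain. Hence the quantities below are measurable functions of those coefficients, all suprema being reducible to countable ones.

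*Harmonic* in a ball means $\mathcal L$-harmonic there and continuous up to the boundary. A *source* is a locally Hölder function. Let $G_Vf$ be the solution of $-\mathcal Lv=f$ in $V$ with $v=0$ on $\partial V$. Abbreviate $G_R^z=G_{B_R(z)}$ and $G_R=G_R^0$, so that $w_{M,R}=G_Rf_M$. Let $\bar G_V$ be the corresponding Green operator of $\bar{\mathcal L}$.

We record four elementary facts. First,
$$G_R^z(\operatorname{tr}A)=\tfrac12\big(R^2-|x-z|^2\big),\qquad|A:M|\le|M|\operatorname{tr}A.\tag{4}$$
Second, if $V\subset V'$, then $G_{V'}f-G_Vf$ is harmonic in $V$, so
$$\|G_Vf\|\le2\|G_{V'}f\|.\tag{5}$$
Third, for $N\ge1$, cover $\overline B_{NL}$ by at most $CN^d$ deterministic balls $B_L(z_j)$. By (5),
$$\sup_{|z|\le NL}\|G_L^zf\|\le2\max_j\|G_{2L}^{z_j}f\|.\tag{6}$$
Fourth, the Alexandrov–Bakelman–Pucci estimate [GT, Theorem 9.1] gives $\|G_R1\|\le CR\|\lambda^{-1}\|_{L^d(B_R)}$. Also $X_R\le\frac12+\sqrt d\,R^{-2}\|G_R1\|$ by (4). Hence (H5), (1) and uniform integrability give
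$$\big[\|G_R1\|\big]_d\le CR^2,\qquad[X_R]_d\le C,\qquad[X_R]_p\to0\quad(p<d).\tag{7}$$
Assumption (H5) is not used again.

## 3. A comparison lemma

The following lemma is deterministic and involves no lower bound on the ellipticity.

**Lemma 2.** *Let $V$ be a $C^{2,\eta}$ domain contained in a ball of radius $R$. Let $0<L\le R$ and $0<t\le1$. Let $\bar u\in C^{2,\eta}(\overline V)$ satisfy $|D^2\bar u|\le1$, put $f=-\bar{\mathcal L}\bar u$, and suppose that*
$$|D^2\bar u(x)-D^2\bar u(x')|\le\omega,\qquad|f(x)-f(x')|\le\omega'\qquad(x,x'\in V,\ |x-x'|\le L).$$
*Call $x\in V$ bad if $\|G_L^xf_M\|>tL^2$ for $M=D^2\bar u(x)$. Assume that either*

- *there are no bad points, or*
- *$f=0$ and the set of bad points has diameter at most $7L$.*

*Then the solution of $-\mathcal Lu=f$ in $V$, $u=\bar u$ on $\partial V$, satisfies*
$$\|u-\bar u\|\le(t+\omega)R^2+\omega'\|G_V1\|+C_0LR,\qquad C_0=902.$$

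*Proof.* Translate so that $V\subset B_R$. Let $y$ be a bad point, or any point of $V$ if there is none. The function
$$\psi(x)=400L\sqrt{L^2+|x-y|^2}$$
is convex, and $0\le\psi\le900LR$ on $\overline V$. The smallest eigenvalue of $D^2\psi$ is $400L^3(L^2+|x-y|^2)^{-3/2}$. Thus $D^2\psi\ge I$ at every bad point.

Fix $s>t$ and put
$$W=u-\bar u-(s+\omega)(R^2-|x|^2)-\omega'G_V1+\psi.$$
Then $W\le900LR$ on $\partial V$, and
$$\mathcal LW=-f-A:D^2\bar u+2(s+\omega)\operatorname{tr}A+\omega'+\mathcal L\psi.$$
We claim that $W\le C_0LR$. We may assume that $W$ attains its maximum at an interior point $x_0$. At a bad point we have $f=0$ and $\mathcal L\psi\ge\operatorname{tr}A\ge A:D^2\bar u$, so $\mathcal LW>0$. Hence $x_0$ is not bad.

Let $M=D^2\bar u(x_0)$ and $w=G_L^{x_0}f_M$. Then $\|w\|\le tL^2$ and $-\mathcal Lw=A:M+f(x_0)$. In $V\cap B_L(x_0)$, the function $Z=W-w-s|x-x_0|^2$ satisfies
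$$\mathcal LZ=\big(f(x_0)-f+\omega'\big)+\big(A:(M-D^2\bar u)+2\omega\operatorname{tr}A\big)+\mathcal L\psi\ge0.$$
On $\overline V\cap\partial B_L(x_0)$ we have $Z\le W(x_0)-sL^2<Z(x_0)$. So $Z$ attains its maximum at a point of $\partial V$, and
$$W(x_0)-tL^2\le Z(x_0)\le900LR+tL^2.$$
This proves the claim. Letting $s\downarrow t$ gives the upper bound on $u-\bar u$. Replacing $\bar u$ by $-\bar u$ gives the lower bound. ∎

## 4. Fixed boundary data

For harmonic functions, we now upgrade (1) to a statement with overwhelming probability, still at a fixed tolerance. Put
$$Y_L(x)=L^{-2}\sup\big\{\|G_L^xf_M\|:\ |M|\le1,\ \bar A:M=0\big\}.$$

**Proposition 3.**

**(a)** *For all $t>0$ and $N\ge1$, we have $\sup_{|x|\le NL}Y_L(x)\le t$ w.o.p. as $L\to\infty$.*

**(b)** *Fix $\phi\in C^\infty(\partial B_1)$ and $\zeta>0$. Let $H$ and $\bar H$ be the $\mathcal L$-harmonic and $\bar{\mathcal L}$-harmonic functions in $B_R$ with boundary values $\phi(\cdot/R)$. Then $\|H-\bar H\|\le\zeta$ w.o.p.*

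*Proof.* (a) Let $P(L,t)=\mathbb P(\sup_{B_L}Y_L>t)$. By (5), $\sup_{B_L}Y_L\le8X_{2L}$. So $P(L,t)\to0$ as $L\to\infty$, by (1). We claim that, with $C_1=C_1(d)\ge1$,
$$P(NL,\,t+C_0/N)\le C_1N^{2d}P(L,t)^2\qquad(L\ge\ell,\ N\ge1,\ 0<t\le1).\tag{8}$$

Cover $B_{2NL}$ by $CN^d$ balls $B_L(z_j)$. The event $\{\sup_{B_L(z_j)}Y_L>t\}$ depends only on $A$ in $B_{2L}(z_j)$. Two such events are independent if their centres are more than $5L$ apart. So, outside an event of probability $C_1N^{2d}P(L,t)^2$, the set $\{Y_L>t\}\cap B_{2NL}$ has diameter at most $7L$.

In that case take $z\in B_{NL}$, and $M$ with $|M|\le1$ and $\bar A:M=0$. Apply Lemma 2 with $V=B_{NL}(z)$, $\bar u=\frac12x\cdot Mx$ and $\omega=\omega'=0$. Here $f=0$ and $u-\bar u=G_Vf_M$. We get $Y_{NL}(z)\le t+C_0/N$, which proves (8).

Now fix $0<t\le1$ and define
$$N_k=2^{k+2}C_0/t,\qquad L_{k+1}=N_kL_k,\qquad t_k=(1-2^{-k-1})t.$$
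Then $t_{k+1}=t_k+C_0/N_k$. By (8), the numbers $s_k=4^dC_1N_k^{2d}P(L_k,t_k)$ satisfy $s_{k+1}\le s_k^2$. Choose $L_0\ge\ell$ so large that $s_0\le\frac12$. Then $P(L_k,t_k)\le2^{-2^k}$.

For $L_{k+1}\le L<L_{k+2}$, apply (8) at scale $L_k$ with $N=L/L_k\ge N_k$. This gives $P(L,t)\le C_1L^{2d}2^{-2^k}$. Since $\log L=O(k^2)$, the right side is $O(L^{-m})$ for every $m$. A finite covering now gives (a).

(b) After multiplying $\phi$ by a constant independent of $R$, the function $\bar u=R^2\bar H$ satisfies $|D^2\bar u|\le1$ and $|D^3\bar u|\le1/R$. Apply Lemma 2 with $V=B_R$, $L=R/N$, $t=\omega=1/N$ and $\omega'=0$. By (a), w.o.p. there are no bad points, and then $\|H-\bar H\|\le(C_0+2)/N$. Take $N$ large. ∎

## 5. An approximate mean value property

We next pass from fixed boundary data to all harmonic functions at once.

Given a mesh $\mu>0$, fix a smooth partition of unity $\phi_1,\dots,\phi_J$ on $\partial B_1$, with $\operatorname{supp}\phi_i\subset B_\mu(y_i)$ and $|y_i|=1$. For a radius $s$, let $H_i$ and $\bar H_i$ be the $\mathcal L$-harmonic and $\bar{\mathcal L}$-harmonic extensions of $\phi_i(\cdot/s)$ to $B_s$. Each family is nonnegative and sums to $1$. By Proposition 3(b), the quantity
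$$\Delta_s=\sum_i\|H_i-\bar H_i\|$$
is below any fixed tolerance w.o.p.

If $h$ is harmonic in $B_s$, let $a_i$ and $b_i$ be its minimum and maximum on $s\cdot\operatorname{supp}\phi_i$. The maximum principle gives
$$\sum_ia_iH_i\le h\le\sum_ib_iH_i\quad\text{in }B_s.\tag{9}$$

By the interior gradient estimate, we can fix $K\ge10$ such that every $\bar{\mathcal L}$-harmonic function from $B_{1/3}$ to $[0,1]$ oscillates by at most $1/9$ on $B_{1/K}$. Let $\Theta_k(z)$ be the least constant such that
$$\operatorname{osc}_{B_{K^{k-1}}(z)}h\le\Theta_k(z)\operatorname{osc}_{B_{K^k}(z)}h\quad\text{for all }h\text{ harmonic in }B_{K^k}(z).$$

In each realization, the classical Harnack inequality [GT, Corollary 9.25] gives a finite $\Lambda$ such that $\sup h\le\Lambda\inf h$ on the smaller ball whenever $h\ge0$. Hence $\Theta_k(z)\le1-1/\Lambda<1$ almost surely. We need no bound on $\Lambda$.

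**Lemma 4.** *There is a deterministic $\theta\in[\frac12,1)$ such that $\mathbb P(\Theta_k(0)>\theta)=O(K^{-mk})$ for every $m$.*

*Proof.* For now let $\theta\in[\frac12,1)$ be arbitrary, and put $q_k=\mathbb P(\Theta_k(0)>\theta)$. Take $\mu=K^{-3}$ and $r=K^k$. Call a radius $s\in\{r/3,\,2r/3\}$ *good* if
$$\Theta_{k-1}(sy_i)\le\theta\quad\text{and}\quad\Theta_{k-2}(sy_i)\le\theta\qquad\text{for all }i.$$

*Step 1: if one of the two radii is good and has $\Delta_s\le1/9$, then $\Theta_k(0)\le\theta$.*

Let $h$ be harmonic in $B_r$ with $0\le h\le1$. Since $s\cdot\operatorname{supp}\phi_i\subset B_{K^{k-3}}(sy_i)$ and $B_{K^{k-1}}(sy_i)\subset B_r$, goodness gives $b_i-a_i\le\theta^2$.

For $x,x'\in B_{r/K}$, put $m_i=\min\{H_i(x),H_i(x')\}$ and $\mathcal I=\{i:H_i(x)>H_i(x')\}$. The choice of $K$, applied to $\sum_{i\in\mathcal I}\bar H_i$, gives
$$\tau:=1-\sum_im_i=\sum_{i\in\mathcal I}\big(H_i(x)-H_i(x')\big)\le\tfrac19+2\Delta_s\le\tfrac13.$$
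By (9), and because $0\le a_i\le b_i\le1$,
$$h(x)-h(x')\le\sum_i(b_i-a_i)m_i+\sum_ib_i\big(H_i(x)-m_i\big)\le\theta^2(1-\tau)+\tau\le\tfrac23\theta^2+\tfrac13\le\theta.$$
The last inequality is $(2\theta-1)(1-\theta)\ge0$.

*Step 2: the recursion.*

Each radius fails to be good with probability at most $J(q_{k-1}+q_{k-2})$. These two events depend on $A$ in two annuli at distance at least $2r/15$, so they are independent for large $k$. Step 1 and Proposition 3(b) give
$$q_k\le J^2(q_{k-1}+q_{k-2})^2+\zeta_k,\tag{10}$$
where $\zeta_k=O(K^{-mk})$ for every $m$. Neither $J$ nor $\zeta_k$ depends on $\theta$.

Let $\alpha=1/(8J^2)$. First choose $k_0$ so that (10) holds and $\zeta_k\le\alpha/2$ for all $k\ge k_0$. Then choose $\theta$ so close to $1$ that $q_{k_0-1},q_{k_0-2}\le\alpha$. This is possible because $\Theta_k(0)<1$ almost surely.

By induction, $q_k\le\alpha$ for all $k\ge k_0$. So $q=\limsup q_k$ satisfies $q\le4J^2q^2\le q/2$, and $q_k\to0$. Finally, fix $m$ and put $\tilde q_k=K^{mk}q_k$. Since $q_k\to0$, (10) gives $\tilde q_k\le\frac14(\tilde q_{k-1}+\tilde q_{k-2})+1$ for large $k$. Hence $\tilde q_k$ is bounded. ∎

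Fix a nonnegative $\chi\in C_c^\infty(B_{1/8})$ of integral one which is a function of $x\cdot\bar A^{-1}x$. Put $\chi_r=r^{-d}\chi(\cdot/r)$. If $\bar h$ is $\bar{\mathcal L}$-harmonic in $B_{r/8}(z)$, then the mean value property and integration by parts give
$$\chi_r*\bar h(z)=\bar h(z),\qquad(\bar{\mathcal L}\chi_r)*\bar h(z)=0.$$

**Proposition 5.** *Fix $\zeta>0$ and $N\ge1$. The following holds w.o.p. as $r\to\infty$. For all $|z|\le Nr$ and all $h$ harmonic in $B_r(z)$,*
$$|h(z)-\chi_r*h(z)|+r^2\,|(\bar{\mathcal L}\chi_r)*h(z)|\le\zeta\|h\|.\tag{11}$$

*Proof.* By a finite covering and stationarity, it suffices to treat all $|z|\le r/8$. Fix an integer $n\ge1$. Take $\mu=K^{-n-1}$ and $s=r/4$, and define $k$ by $K^k\le s<K^{k+1}$. By Proposition 3(b) and Lemma 4, w.o.p.
$$\Delta_s\le\theta^n,\qquad\Theta_j(sy_i)\le\theta\quad\text{for all }i\text{ and all }k-n<j\le k.$$
We have $s\cdot\operatorname{supp}\phi_i\subset B_{K^{k-n}}(sy_i)$ and $B_{K^k}(sy_i)\subset B_r(z)$. Hence $b_i-a_i\le2\theta^n\|h\|$.

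By (9), the $\bar{\mathcal L}$-harmonic function $\bar h=\sum_ia_i\bar H_i$ satisfies $|h-\bar h|\le3\theta^n\|h\|$ on $B_s\supset B_{r/8}(z)$. The left side of (11) vanishes for $\bar h$. For $h$ it is therefore at most $C\theta^n\|h\|$, with $C$ independent of $n$. Take $n$ large. ∎

## 6. From scale $R$ to scale $NR$

Let $\Lambda_0=\operatorname{tr}\bar A/\lambda_{\min}(\bar A)$, and fix $\kappa>0$ with $\kappa^2+\Lambda_0\kappa\le\frac14$. For a source $f$, define the *coarse-grained source*
$$\mathcal C_Rf(z)=-\big((\bar{\mathcal L}\chi_{\kappa R})*G_R^zf\big)(z).$$
It is linear in $f$ and depends only on $A$ and $f$ in $B_R(z)$. From the definition and (4),
$$|\mathcal C_Rf(z)|\le CR^{-2}\|G_R^zf\|,\qquad\mathcal C_R(\operatorname{tr}A)=\operatorname{tr}\bar A.\tag{12}$$

**Proposition 6.** *Fix $N\ge2$. The following holds w.o.p. as $R\to\infty$. For every source $f$,*
$$\|G_{NR}f\|\le25\sup_{|z|\le NR}\|G_R^zf\|+4\,\big\|\bar G_{B_{(N-\kappa)R}}\,\mathcal C_Rf\big\|.$$

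*Proof.* Write
$$r=\kappa R,\quad V=B_{NR},\quad V'=B_{NR-r},\quad u=G_Vf,\quad v^z=G_R^zf,\quad S=\sup_{|z|\le NR}\|v^z\|.$$

*Step 1: the boundary layer.* Let $y\in\partial V$ have inner unit normal $\nu$. Put $\xi=(x-y)\cdot\nu$ and
$$Q(x)=|x-y|^2+\frac{\operatorname{tr}\bar A}{\nu\cdot\bar A\nu}\,\xi(R-\xi).$$
The matrix $M=D^2Q$ satisfies $\bar A:M=0$ and $|M|\le C$. So the function
$$b=R^{-2}\big(Q+G_R^yf_M\big)+\tfrac18$$
is harmonic in $B_R(y)$. By Proposition 3(a), w.o.p. we have $R^{-2}Q\le b\le R^{-2}Q+\frac14$ for all $y\in\partial V$.

On $\overline V\cap\overline B_R(y)$ we have $0\le\xi\le R$, so $b\ge|x-y|^2/R^2$ there. On $\overline V\cap\overline B_r(y)$ we have $b\le\frac12$, by the choice of $\kappa$.

The function $u-v^y$ is harmonic in $V\cap B_R(y)$. Its absolute value is at most $S$ on $\partial V$ and at most $\|u\|$ on $\partial B_R(y)$. The maximum principle gives $|u-v^y|\le S+\|u\|\,b$. Therefore
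$$|u|\le\tfrac12\|u\|+2S\quad\text{on }\overline V\setminus V'.\tag{13}$$

*Step 2: the interior.* Let $\tilde u=\chi_r*u$, which is smooth near $\overline{V'}$. For $z\in\overline{V'}$, the function $h=u-v^z$ is harmonic in $B_r(z)$ and bounded by $\|u\|+S$.

Fix $\zeta>0$ and put $\Xi=\zeta(\|u\|+S)$. Apply Proposition 5, with $N/\kappa$ in place of $N$, to these functions $h$. It shows that w.o.p., on $\overline{V'}$,
$$|u-\tilde u|\le2S+\Xi,\qquad|-\bar{\mathcal L}\tilde u-\mathcal C_Rf|\le r^{-2}\,\Xi.\tag{14}$$
Since $\|\bar G_{V'}1\|\le CN^2R^2$, the maximum principle for $\bar{\mathcal L}$ gives
$$\sup_{V'}|\tilde u|\le\sup_{\partial V'}|\tilde u|+\|\bar G_{V'}\mathcal C_Rf\|+CN^2\,\Xi.$$
Use (14) to replace $\tilde u$ by $u$ on both sides, and use (13) on $\overline V\setminus V'$, which contains $\partial V'$. We obtain
$$\|u\|\le\tfrac12\|u\|+6S+\|\bar G_{V'}\mathcal C_Rf\|+CN^2\zeta\,(\|u\|+S).$$
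Choose $\zeta$ with $CN^2\zeta\le\frac14$ and absorb $\|u\|$. The events used do not depend on $f$. ∎

The last term in Proposition 6 involves only the constant-coefficient Green operator. We estimate it with the Marcinkiewicz–Zygmund inequality [MZ]: for $p>1$ and independent centred random variables $Z_i$,
$$\Big[\sum_iZ_i\Big]_p\le C_p\Big[\Big(\sum_iZ_i^2\Big)^{1/2}\Big]_p.$$
For $1\le s\le\min\{2,p\}$, the inclusion $\ell^s\subset\ell^2$ and the triangle inequality in $L^{p/s}$ bound the right side by $C_p(\sum_i[Z_i]_p^s)^{1/s}$.

**Lemma 7.** *Let $d/2<p<d$ and $N\ge2$. Let $F$ be a stationary, locally bounded, measurable random field with mean zero and range of dependence at most $3R$. For every ball $V\subset B_{NR}$,*
$$\big[\|\bar G_VF\|\big]_p\le CR^2N^{d/p}(\log N)\,[F(0)]_p,$$
*where $C$ depends only on $d$, $p$ and $\bar A$.*

*Proof.* By scaling, take $R=1$ and $[F(0)]_p=1$. Let $1\le s\le\min\{2,p\}$. For a bounded deterministic function $k$ with bounded support,
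$$\Big[\int kF\Big]_p\le C\|k\|_{L^s}.\tag{15}$$
Indeed, split the integral over unit cubes $\square$. The pieces fall into $5^d$ families, each consisting of independent centred variables. Each piece satisfies $[\int_\square kF]_p\le\|k\|_{L^1(\square)}\le\|k\|_{L^s(\square)}$. The preceding inequality then gives (15).

Let $\Gamma_t$ be the heat kernel of $\bar{\mathcal L}$, so that $\|\Gamma_t\|_{L^s}=Ct^{-\frac d2(1-\frac1s)}$. Put $F_t=\Gamma_t*(F\mathbf 1_V)$. By (15) and Young's inequality,
$$\mathbb E\|F_t\|_{L^p(\mathbb R^d)}^p\le C\int(\Gamma_t^s*\mathbf 1_V)^{p/s}\le CN^d\|\Gamma_t\|_{L^s}^p.$$
Since $F_{2t}=\Gamma_t*F_t$, Hölder's inequality gives $\|F_{2t}\|\le Ct^{-\frac d{2p}}\|F_t\|_{L^p}$. Therefore
$$\big[\|F_t\|\big]_p\le CN^{d/p}\,t^{-\frac d2\left(1+\frac1p-\frac1s\right)}.$$
For $t\le1$ take $s=1$. For $t\ge1$ take $\frac1s=1+\frac1p-\frac2d$. This choice is admissible: $\frac1s\le1$ since $p>d/2$, $\frac1s\ge\frac1p$ since $d\ge2$, and $\frac1s>1-\frac1d\ge\frac12$ since $p<d$. Thus
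$$\big[\|F_t\|\big]_p\le CN^{d/p}\min\{t^{-d/(2p)},\,t^{-1}\}.\tag{16}$$

For $0<\tau<N^2$, the function $\Phi=\int_\tau^{N^2}F_t\,dt$ solves $-\bar{\mathcal L}\Phi=F_\tau-F_{N^2}$. The maximum principle gives $\|\bar G_V(F_\tau-F_{N^2})\|\le2\|\Phi\|$. As $\tau\to0$, we have $F_\tau\to F$ boundedly and almost everywhere in $V$. Hence
$$\|\bar G_VF\|\le2\int_0^{N^2}\|F_t\|\,dt+CN^2\|F_{N^2}\|.$$
Insert (16), and note that $d/(2p)<1$. ∎

## 7. Proof of Theorem 1

### Part (a)

Increasing $p$ only strengthens (2). So we may assume that $d/2<p<d$ and $\delta<2-d/p$. By linearity, it suffices to estimate $w_{M,R}$ for one fixed $M$ with $|M|\le1$. For $c\in\mathbb R$ put
$$f^c=f_M-c\operatorname{tr}A,\qquad\mathcal E(R,c)=R^{-2}\big[\|G_Rf^c\|\big]_p.$$
We must show that $\mathcal E(R,0)\le CR^{-\delta}$. By (4),
$$|\mathcal E(R,c)-\mathcal E(R,c')|\le\tfrac12|c-c'|.\tag{17}$$

*Step 1: centring.* Define
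$$c(R)=\frac{\mathbb E\,\mathcal C_Rf_M(0)}{\operatorname{tr}\bar A}.$$
By (12) and (5), for every $c$,
$$\mathbb E\,\mathcal C_Rf^c(0)=(c(R)-c)\operatorname{tr}\bar A,\qquad[\mathcal C_Rf^c(0)]_p\le C\,\mathcal E(2R,c).\tag{18}$$
Together with (17), this gives, for every $c$,
$$|c(R)-c|+\mathcal E(2R,c(R))\le C\,\mathcal E(2R,c).\tag{19}$$
Taking $c=0$ and using (7), we see that $c(R)\to0$.

*Step 2: contraction.* Fix $N\ge2$ and let $R\ge\ell$ be large. Apply Proposition 6, with $2N$ in place of $N$, to $f=f^{c(R)}$. We estimate three contributions in $L^p(\mathbb P)$.

- By (6) and stationarity, the supremum term is at most $CR^2N^{d/p}\,\mathcal E(2R,c(R))$.
- The field $\mathcal C_Rf$ is stationary and has range of dependence $2R+\ell\le3R$. It has mean zero by (18). By Lemma 7 and (18), the Green term is at most $CR^2N^{d/p}(\log N)\,\mathcal E(2R,c(R))$.
- Let $\mathcal B$ be the exceptional event of Proposition 6. The variable $(2NR)^{-2}\|G_{2NR}f\|\le X_{2NR}+\frac12|c(R)|$ is bounded in $L^d$ by (7). By Hölder's inequality, its $L^p$ norm on $\mathcal B$ is at most $C\,\mathbb P(\mathcal B)^{1/p-1/d}\le C_NR^{-1}$.

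Combining these bounds with (19), we obtain, for every $c$,
$$\mathcal E(2NR,c(R))\le C_2N^{d/p-2}(\log N)\,\mathcal E(2R,c)+C_NR^{-1}.\tag{20}$$
The constant $C_2$ does not depend on $N$.

*Step 3: iteration.* Since $\delta<2-d/p$, we can fix $N$ with $C_2N^{d/p-2}\log N\le\frac12N^{-\delta}$. Put
$$c_k=c(N^k),\qquad E_k=\mathcal E(2N^k,c_{k-1}).$$
For large $k$, (20) gives
$$E_{k+1}\le\tfrac12N^{-\delta}E_k+CN^{-k}.$$
Since $\delta<1$, it follows that $E_k\le CN^{-k\delta}$.

By (19), $|c_k-c_{k-1}|\le CE_k$. As $c_k\to0$, summation gives $|c_{k-1}|\le CN^{-k\delta}$. Then (17) gives $\mathcal E(2N^k,0)\le CN^{-k\delta}$, and (5) extends this to all $R\ge1$. This proves (2).

Finally, (2) and Markov's inequality give $\mathbb P(X_R>R^{-\delta})\le CR^{-p(\delta'-\delta)}$ for all $1\le p<d$ and $\delta<\delta'<1$. Taking $p$ close to $d$ and $\delta'$ close to $1$ proves (3). ∎

### Part (b)

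The constant-coefficient Schauder estimate [GT, Theorems 6.6 and 6.14] gives
$$\|u_0\|_{C^{2,\eta}(\overline U)}\le C\big(\|f\|_{C^\eta}+\|g\|_{C^{2,\eta}}\big).$$
By linearity, we may assume that $|D^2u_0|$ and the $\eta$-Hölder seminorm of $D^2u_0$ are at most $1$.

Choose $D\ge1$ with $U\subset B_D$, and put $\mu=\varepsilon^{1/(2+\eta)}$. Then $\mu^\eta=\varepsilon/\mu^2=\varepsilon^{\beta_*}$. Apply Lemma 2 with
$$V=U/\varepsilon,\quad R=D/\varepsilon,\quad\bar u=\varepsilon^{-2}u_0(\varepsilon\,\cdot),\quad L=\mu/\varepsilon,\quad t=\varepsilon^\beta,\quad\omega=\omega'=\sqrt d\,\mu^\eta.$$
Suppose that
$$\sup_{|x|\le R,\ |M|\le1}\|G_L^xf_M\|\le tL^2\qquad\text{and}\qquad\|G_R1\|\le\varepsilon^{\beta-\beta_*}R^2.\tag{21}$$
Then there are no bad points. After multiplication by $\varepsilon^2$, the lemma gives
$$\|u_\varepsilon-u_0\|\le C\big(\varepsilon^\beta+\mu^\eta+\mu^\eta\varepsilon^{\beta-\beta_*}+\mu\big)\le C\varepsilon^\beta.$$

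The event (21) does not depend on $f$ or $g$. By (7), its second condition fails with probability at most $C\varepsilon^{d(\beta_*-\beta)}$. By (6) and (2), its first condition fails with probability at most
$$C\mu^{-d}\,\mathbb P(X_{2L}>t/8)\le C\mu^{-d}(tL^\delta)^{-p}.$$
The right side is a constant times a power of $\varepsilon$. Since $(\mu tL)^{-1}=\varepsilon^{\beta_*-\beta}$, the exponent tends to $d(\beta_*-\beta)$ as $p\uparrow d$ and $\delta\uparrow1$. So it exceeds $\gamma$ for suitable $p$ and $\delta$. ∎

## 8. The cell exponents are sharp

**Proposition 8.** *For every $d\ge2$ there is a law satisfying (H1)–(H5) with the following property. For all $0<\delta\le1$ and $C'>0$ there is $c>0$ such that, for large $R$,*
$$\mathbb P(X_R>C'R^{-\delta})\ge cR^{-d(1-\delta)}(\log R)^{-2}.$$

Thus (3) cannot hold in general with $\gamma>d(1-\delta)$. In particular, it cannot hold with $\delta\ge1$ and $\gamma>0$.

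*Proof.* Take a Poisson process $(x_i)$ of unit intensity, with independent marks $\xi_i\in(0,1/e]$ such that
$$\mathbb P(\xi_i\le1/t)=(e/t)^d(\log t)^{-2}\qquad(t\ge e).$$
Then $\mathbb E\xi_i^{-d}<\infty$. Put $A=aI$, where
$$a(x)=\min\Big\{1,\ \inf_i\big(\xi_i+(|x-x_i|-1)_+\big)\Big\}.$$
This field is stationary, positive and $1$-Lipschitz, and its range of dependence is at most $4$. Moreover,
$$\big(\inf_{B_1}a\big)^{-d}\le1+\sum_{|x_i|\le3}\xi_i^{-d},$$
and the right side has finite mean. So (H1)–(H5) hold.

For $M=I/\sqrt d$, the cell equation reads
$$\sqrt d\,\Delta w_{M,R}=\frac{\operatorname{tr}\bar A}{a}-d.$$
If $x_i\in B_{R-1}$, the right side is at least $\operatorname{tr}\bar A/\xi_i-d$ on $B_1(x_i)$. Comparison with a paraboloid on that ball gives $R^2X_R\ge c/\xi_i-C$.

Hence $X_R>C'R^{-\delta}$ as soon as some $x_i\in B_{R-1}$ has $\xi_i\le c'R^{\delta-2}$, for a small constant $c'>0$. The number of such points is a Poisson variable whose mean is comparable to
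$$R^d\,R^{-d(2-\delta)}(\log R)^{-2}=R^{-d(1-\delta)}(\log R)^{-2}.$$
This mean tends to zero, so the probability that such a point exists is comparable to it. ∎
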